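\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\def\Z{{\mathbb Z}}
\def\Q{{\mathbb Q}}
\def\F{{\mathbb F}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\numberwithin{equation}{section}

\title{On the growth of simultaneous $p$-orderings in the integers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bhargava asked which sets of integers admit a simultaneous $p$-ordering, that is, a sequence which is optimally distributed in the set modulo the powers of all primes at once. We prove that the possible rates of growth have a gap. There is an absolute constant $c>0$ such that every simultaneous $p$-ordering $(a_n)$ either satisfies $|a_n|\leq n^{2+o(1)}$ or exceeds $\exp(n^c)$ in absolute value infinitely often. Hence a set with a simultaneous $p$-ordering and at least $(\log x)^C$ elements up to $x$, where $C$ is an absolute constant, has at least $x^{1/2-o(1)}$ elements up to $x$. The squares and the geometric progressions show that this is best possible apart from the value of $C$ and the term $o(1)$. We deduce that the only density exponents of sets with a simultaneous $p$-ordering are $0$, $\frac12$ and $1$.
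\end{abstract}

\maketitle

\section{Introduction}

\subsection{Simultaneous $p$-orderings of sets of integers}
Let $S$ be an infinite subset of $\Z$ and let $p$ be a prime. Following Bhargava \cite{Bh1}, a sequence $(a_n)_{n\geq 0}$ in $S$ is a \textbf{$p$-ordering} of $S$ if, for every $n$, the element $a_n$ minimizes the $p$-adic valuation of $\prod_{k<n}(x-a_k)$ over $x\in S$. For a single prime such a sequence can always be built greedily. It is rare for one sequence to serve all primes.

\begin{definition}\label{d-Ordering}
A sequence $(a_n)_{n\geq0}$ in an infinite set $S\subseteq\Z$ is a \textbf{simultaneous $p$-ordering} of $S$ if it is a $p$-ordering of $S$ for every prime $p$. Equivalently,
$$\prod_{k<n}(a_n-a_k)\quad\text{divides}\quad\prod_{k<n}(x-a_k)\qquad\text{for all } n\geq 0 \text{ and } x\in S.$$
\end{definition}

The definition makes sense in any Dedekind domain, and Bhargava \cite{Bh1,Bh2} raised two questions about it: which rings have a simultaneous $p$-ordering, and which subsets of $\Z$ have one. For rings of integers of number fields the first question was settled by Fraczyk and Szumowicz \cite{FS}, after work on quadratic fields by Wood \cite{Wood}, Adam and Cahen \cite{AC} and Byszewski, Fraczyk and Szumowicz \cite{BFS}. The only such ring is $\Z$. See \cite{Sz} for a survey.

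In the second question the set itself is unknown, so nothing is given about its reductions modulo prime powers. The known examples include
$$a_n=n,\qquad a_n=n^2,\qquad a_n=\frac{n(n+1)}{2},\qquad a_n=q^n\quad (q\in\Z,\ |q|\geq2),$$
and the infinite orbits of polynomials with integer coefficients \cite{Bh2,ACF}. The closest earlier work is that of Adam, Chabert and Fares \cite{ACF}, who decided which quadratic polynomials $f$ give a set $f(\mathbb N)$ with a simultaneous $p$-ordering. Each of these examples grows either at most quadratically or at least exponentially. Our main theorem shows that such a gap is forced, with no algebraic assumption on the set.

\begin{thmx}\label{mt-Gap}
There is an absolute constant $c>0$ with the following property. Let $(a_n)_{n\geq0}$ be a simultaneous $p$-ordering of an infinite subset of $\Z$. If $|a_n|\leq\exp(n^c)$ for all sufficiently large $n$, then
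$$|a_n|\leq n^{2+o(1)}\qquad\text{as } n\to\infty .$$
\end{thmx}

The squares show that the exponent $2$ is optimal, and the powers of $2$ show that $c$ must be smaller than $1$. We have not tried to optimize $c$. The proof gives $c=10^{-9}$.

The analogue of Theorem \ref{mt-Gap} in $\F_q[t]$ is false. That ring has a simultaneous ordering \cite{Bh1}, and the substitution $t\mapsto t^k$ turns it into a simultaneous ordering of the subset $\F_q[t^k]$, which grows like $n^k$. A proof must therefore use some special feature of $\Z$.

\subsection{Density of sets with a simultaneous $p$-ordering}
Write $S(x)=|S\cap[-x,x]|$. In terms of counting functions the gap takes the following form.

\begin{thmx}\label{mt-Sets}
There is an absolute constant $C$ with the following property. If $S\subseteq\Z$ has a simultaneous $p$-ordering and $S(x)\geq(\log x)^C$ for all sufficiently large $x$, then $S(x)\geq x^{1/2-o(1)}$.
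\end{thmx}

This answers Bhargava's question for every set whose counting function lies between $(\log x)^C$ and $x^{1/2-\varepsilon}$: none of them has a simultaneous $p$-ordering. Examples are the cubes of primes, the $k$-full numbers for $k\geq3$, and the integers composed of a fixed finite set of more than $C$ primes. Combining our method with the large sieve, we determine all possible exponents.

\begin{thmx}\label{mt-Exponent}
Let $0\leq\theta\leq1$. There exists an infinite set $S\subseteq\Z$ with a simultaneous $p$-ordering and with $S(x)=x^{\theta+o(1)}$ if and only if $\theta\in\{0,\frac12,1\}$.
\end{thmx}

\begin{corollary}
Let $\alpha\geq1$ be real. The set $\{\lfloor n^\alpha\rfloor : n\geq0\}$ has a simultaneous $p$-ordering if and only if $\alpha=1$ or $\alpha=2$.
\end{corollary}

These results stop short of a complete classification. We expect that Theorem \ref{mt-Gap} holds whenever $\log|a_n|=o(n)$, and that the only examples of quadratic growth are affine images of the squares and of the triangular numbers. We prove neither statement. The second is close in spirit to the inverse problem for the large sieve \cite{GH,CMPY}.

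\subsection{Gaps between neighbouring terms}
The special feature of $\Z$ that we use is its order. One consequence of the order needs no hypothesis on growth: the gaps between neighbouring terms cannot shrink quickly.

\begin{thmx}\label{mt-Gaps}
Let $(a_n)_{n\geq0}$ be a simultaneous $p$-ordering of an infinite set $S\subseteq\Z$. Let $n\geq10$ be such that $a_n>a_0$, and let $g$ be the largest distance between neighbouring elements of $S\cap[a_0,a_n]$. Then
$$a_n-\max_{k<n}a_k\geq g\exp\left(-15(\log n)^2\right).$$
\end{thmx}

Theorem \ref{mt-Gaps} is a special case of Lemma \ref{l-NoDrop}.

\subsection{Outline of the proof}
Put $D_n=\prod_{k<n}|a_n-a_k|$. This is Bhargava's factorial $n!_S$. We work at a scale $N$ at which the diameter $A$ of $\{a_0,\ldots,a_N\}$ grows slowly, so that $\log(D_n/D_{n-1})$ is about $\log A$ on average. As in \cite{BFS,FS}, we evaluate the energy $\sum_{i<j}\log|a_j-a_i|$ in two ways. The difference is that we do so for short blocks of consecutive terms far from the start of the sequence, rather than for initial segments.

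The first evaluation is $p$-adic. Suppose that, within a block of $L$ terms, the valuation $v_p(D_n)$ increases only once, by one, after $x$ terms. Then at most $\min\{x,L-x\}$ pairs of terms in the block are congruent modulo $p$. The mean of $\min\{x,L-x\}$ is $L/4$, and the block contains about $L^2/2$ pairs. So if all primes behaved in this way, a typical difference inside the block would be at most $A^{1/2+o(1)}$. This is the origin of the exponent $2$. To handle an arbitrary set we show that primes whose valuation increases very often have small total weight. For the other primes we choose $L$ by a pigeonhole argument, so that their increases come in tight groups (Proposition \ref{p-Energy}).

The second evaluation is real. If the points were evenly spaced, all differences would be at least about $A/N$, and we would get $A\leq N^{2+o(1)}$. The obstacle is that $S$ could cluster like a Cantor set, as $\F_q[t^k]$ does. We start from a well isolated point and stop at the first place where the average spacing falls slightly below $A/N$. Since gaps cannot shrink quickly, a whole block at that place is still well separated. We also show that the ordering passes through this block without jumping to the other end of the set, and that the factorials grow there no faster than on average (Proposition \ref{p-Block}). Comparing the two evaluations proves Theorem \ref{mt-Gap}.

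\subsection{Notation}
Throughout, $S\subseteq\Z$ is infinite and $(a_n)_{n\geq0}$ is a simultaneous $p$-ordering of $S$. The terms are distinct, because a nonzero polynomial cannot vanish on $S$. After a translation we assume that $a_0=0$. We put
$$T_n=\{a_0,\ldots,a_n\},\qquad P_n(X)=\prod_{k<n}(X-a_k),\qquad D_n=|P_n(a_n)|,$$
$$w_p(n)=v_p(D_n),\qquad W(n)=\log D_n=\sum_p w_p(n)\log p,$$
where $v_p$ is the $p$-adic valuation. We write $A(n)$ for the diameter of $T_n$, and $F(x)=\log A(\lfloor x\rfloor)$ for real $x\geq1$. Note that $A(n)\geq n$. Once a scale $N$ is fixed we abbreviate $A=A(N)$ and $F=F(N)$. The word ``large'' means larger than a bound which may depend on the sequence and on the parameters fixed so far. Finally, $e(x)=\exp(2\pi ix)$.

\subsection{Structure of the paper}
Section \ref{s-Generalities} collects divisibility relations and introduces regular scales. Section \ref{s-Energy} contains the $p$-adic estimate and Section \ref{s-Geometry} the real one, together with Theorem \ref{mt-Gaps}. Theorems \ref{mt-Gap} and \ref{mt-Sets} are proved in Section \ref{s-Main}, and Theorem \ref{mt-Exponent} in Section \ref{s-Exponent}.

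\section{Generalities on simultaneous $p$-orderings}\label{s-Generalities}

\subsection{Divisibility relations}
The facts in the next lemma are standard; compare \cite{Bh2,ACF}. A version of the second relation in part (3), for norms in number fields, appears in \cite[Section 3.1]{FS}.

\begin{lemma}\label{l-Basic}
The following hold.
\begin{enumerate}
\item $T_n=S\cap[\min T_n,\max T_n]$, and $a_n$ is the smallest or the largest element of $T_n$.
\item $D_mD_n$ divides $D_{m+n}$. In particular $w_p$ and $W$ are nondecreasing and superadditive.
\item For $i\leq n$, both $\prod_{i\leq k<n}|a_n-a_k|$ and $\prod_{i<k\leq n}|a_k-a_i|$ divide $D_n/D_i$.
\item For any $x_0,\ldots,x_n\in S$, the product $D_0D_1\cdots D_n$ divides $\prod_{i<j}(x_j-x_i)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The element $a_n$ minimizes $|P_n|$ on $S\setminus T_{n-1}$, and $|P_n|$ increases strictly as one moves away from the convex hull of $T_{n-1}$. This gives (1) by induction.

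The polynomials $B_k=P_k/P_k(a_k)$ take integer values on $S$, and the matrix $(B_k(a_j))_{j,k\leq n}$ is triangular with ones on the diagonal. Hence a polynomial of degree at most $n$ with integer values on $T_n$ is an integer combination of $B_0,\ldots,B_n$. Its coefficient of $X^n$ therefore lies in $D_n^{-1}\Z$. Applying this in degree $m+n$ to $B_mB_n$ gives (2). Applying it to the Lagrange polynomial which is $1$ at $a_i$ and $0$ on the rest of $T_n$, we see that
\begin{equation}\label{e-Lagrange}
\prod_{x\in T_n\setminus\{a_i\}}|a_i-x|=D_i\prod_{i<k\leq n}|a_k-a_i|\quad\text{divides}\quad D_n .
\end{equation}
This is the second relation in (3). The first holds because $D_i$ divides $P_i(a_n)$. Part (4) says that $\det(B_k(x_j))_{j,k\leq n}$ is an integer.
\end{proof}

\begin{lemma}\label{l-Potential}
Let $N\geq1$ and $0\leq m\leq n\leq N$. For every prime $p$,
$$w_p(m)\leq v_p(P_m(a_n))\leq w_p(m)+\frac{F(N)}{\log p}.$$
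\end{lemma}

\begin{proof}
The lower bound is Definition \ref{d-Ordering}. For the upper bound we may assume $m\geq1$. Choose $j<m$ for which $v_p(a_n-a_j)$ is maximal. This valuation is at most $F(N)/\log p$. For every other $k<m$ the ultrametric inequality gives $v_p(a_n-a_k)\leq v_p(a_j-a_k)$. By (\ref{e-Lagrange}), the sum of the latter valuations is at most $w_p(m-1)\leq w_p(m)$.
\end{proof}

\subsection{Factorials and diameters}

\begin{lemma}\label{l-Factorial}
Fix $0<\varepsilon\leq\frac18$. For all large $N$ the following hold.
\begin{enumerate}
\item $(1-3\varepsilon)NF(\varepsilon N)\leq W(N)\leq NF(N)$.
\item If an interval of length $y$ contains $N+1$ elements of $S$, then $(1-4\varepsilon)F(\varepsilon^2N)\leq\log y$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The upper bound is clear. Put $m_0=\lfloor\varepsilon N\rfloor$ and $m_{i+1}=\lfloor(1-\varepsilon)m_i\rfloor$. This sequence reaches $0$ in at most $(\log N)^2$ steps, so for some $i$
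$$A(m_i)-A(m_{i+1})\geq A(m_0)(\log N)^{-2}.$$
One end of the set moves by at least half of this amount. Hence there is $n$ with $m_{i+1}<n\leq m_i$ such that $a_n$ is at distance at least $\frac12A(m_0)(\log N)^{-2}$ from each of the $m_{i+1}+1\geq(1-\varepsilon)n$ elements of $T_{m_{i+1}}$. Since $A(m_0)\geq m_0$, for large $N$ we get $W(n)\geq(1-2\varepsilon)nF(\varepsilon N)$. Superadditivity and $n\leq\varepsilon N$ give $W(N)\geq\lfloor N/n\rfloor W(n)\geq(1-\varepsilon)NW(n)/n$, which proves (1).

(2) By Lemma \ref{l-Basic}(4) and part (1),
$$\binom{N+1}{2}\log y\geq\sum_{\varepsilon N\leq m\leq N}W(m)\geq(1-3\varepsilon)F(\varepsilon^2N)\sum_{\varepsilon N\leq m\leq N}m\geq(1-4\varepsilon)\binom{N+1}{2}F(\varepsilon^2N).$$
\end{proof}

\subsection{Regular scales}\label{s-Regular}
From now on $\eta$ is fixed and $1/\eta$ is an integer not smaller than $300$.

\begin{definition}
An integer $N\geq\eta^{-4}$ is \textbf{regular} if $F(\eta^4N)\geq(1-\eta^3)F(N)$.
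\end{definition}

\begin{lemma}\label{l-Regular}
Let $N$ be large and regular.
\begin{enumerate}
\item For $\eta N\leq n\leq N$ we have $(1-4\eta^3)nF\leq W(n)\leq nF$.
\item At most $\eta N+1$ elements $x\in T_N$ satisfy $|x|\leq A^{1-\eta}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) follows from Lemma \ref{l-Factorial}(1), applied to $n$ with $\varepsilon=\eta^3$. Suppose that (2) fails, and let $a_n$ be the last of the elements in question. At least $\eta N$ earlier terms lie within $2A^{1-\eta}$ of $a_n$. Therefore $n\geq\eta N$ and
$$W(n)\leq nF-\eta N(\eta F-\log2)\leq\left(1-\tfrac12\eta^2\right)nF,$$
contrary to (1).
\end{proof}

We now describe the setting of the two main propositions. Put
$$b=1+\frac{\log(1/\eta)}{\eta},\qquad c(\eta)=\frac{\eta^3}{5\log(1/\eta)},$$
and consider the hypothesis
\begin{equation}\label{e-Growth}
F(n)\leq n^{c(\eta)}\qquad\text{for all large } n.
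\end{equation}
Given $N$, let $M=\lceil F^b\rceil$. Since $c(\eta)\leq1/(4b)$ and $F\geq\log N$, hypothesis (\ref{e-Growth}) implies that for large $N$
\begin{equation}\label{e-M}
(\log N)^2\leq M\leq\sqrt N\qquad\text{and}\qquad F(M)\leq2F^{1/4}\leq\eta F.
\end{equation}

\begin{definition}\label{d-Block}
Let $\rho>0$. A \textbf{$\rho$-separated block} at scale $N$ is a run of consecutive terms $a_m,\ldots,a_{m+K}$, with $K\geq M$ and $m+K\leq N/2$, such that
\begin{enumerate}
\item $W(m+K)-W(m)\leq(1+\eta)KF$;
\item after deleting at most $10\eta K$ terms, any two of the remaining ones differ by at least $\rho$.
\end{enumerate}
\end{definition}

\section{Energy of short blocks}\label{s-Energy}

In this section we bound the separation of a block from above.

\begin{proposition}\label{p-Energy}
Assume (\ref{e-Growth}) and let $N$ be large and regular. If there is a $\rho$-separated block at scale $N$, then $\log\rho\leq\left(\frac12+70\eta\right)F$.
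\end{proposition}

\subsection{Fast and slow primes}

\begin{definition}
Let $N,Y\geq1$ be integers. A prime $p$ is \textbf{$Y$-fast} at scale $N$ if $w_p(N)\log p\geq2NF/Y$. Otherwise it is \textbf{$Y$-slow}.
\end{definition}

The next lemma says that, up to a small error, the weight of the $Y$-fast primes is controlled by the first $Y$ terms. Its proof is a double count of the kind used in Gallagher's larger sieve \cite{Ga}. It does not need (\ref{e-Growth}).

\begin{lemma}\label{l-Fast}
Let $N$ be large and regular, and let $1\leq Y\leq\sqrt N$ satisfy $F(Y)\leq F/2$. Then
$$\sum_{p\ Y\text{-fast}}w_p(N)\log p\leq N\left(8\eta F+2F(Y)\right).$$
\end{lemma}

\begin{proof}
Consider $\Pi=\prod_{n=Y}^N|P_Y(a_n)|$. We have $|a_k|\leq A^{1/2}$ for $k<Y$. By Lemma \ref{l-Regular}(2), at least $(1-2\eta)N$ indices $n\in[Y,N]$ satisfy $|a_n-a_k|\geq A^{1-2\eta}$ for all $k<Y$. Hence
$$\log\Pi\geq(1-4\eta)YNF.$$

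We have two upper bounds on $v_p(\Pi)$. The second relation in Lemma \ref{l-Basic}(3), used once for each $k<Y$, gives $v_p(\Pi)\leq Yw_p(N)$ for every $p$. If $p$ is $Y$-fast, Lemma \ref{l-Potential} gives
$$v_p(\Pi)\leq Nw_p(Y)+\frac{NF}{\log p}\leq Nw_p(Y)+\tfrac12Yw_p(N).$$
Use the first bound for slow primes and the second for fast ones. If $\Phi$ denotes the sum in the statement, we obtain
$$\log\Pi\leq YW(N)-\tfrac12Y\Phi+NW(Y)\leq YNF-\tfrac12Y\Phi+YNF(Y).$$
Comparison with the lower bound proves the lemma.
\end{proof}

\begin{lemma}\label{l-Increment}
Let $m\geq0$, $K\geq1$ and $m+K\leq N/2$, and put $\Delta=w_p(m+K)-w_p(m)$.
\begin{enumerate}
\item If $p$ is $Y$-slow and $K\leq Y$, then $\Delta\leq8F$.
\item If $p$ is $Y$-fast and $K\geq Y$, then $\Delta\leq3Kw_p(N)/N$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $N/2\leq n\leq N$, Lemma \ref{l-Potential} gives
$$\sum_{m\leq k<m+K}v_p(a_n-a_k)=v_p(P_{m+K}(a_n))-v_p(P_m(a_n))\geq\Delta-\frac{F}{\log p}.$$
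Sum over these values of $n$, of which there are at least $N/2$. By Lemma \ref{l-Basic}(3), each $k$ contributes at most $w_p(N)$ to the left hand side. Therefore
$$\Delta\leq\frac{F}{\log p}+\frac{2Kw_p(N)}{N}.$$
In case (1) this is at most $5F/\log p\leq8F$. In case (2) we have $F/\log p\leq Kw_p(N)/(2N)$.
\end{proof}

\subsection{Proof of Proposition \ref{p-Energy}}

\begin{proof}
We may assume $\rho\geq1$. Let $a_m,\ldots,a_{m+K}$ be the block. In this proof fast and slow mean $M$-fast and $M$-slow. For a prime $p$ define a measure $\mu_p$ on $\Z$ by
$$\mu_p(t)=w_p(t)-w_p(t-1)\quad\text{if } m<t\leq m+K,\qquad\mu_p(t)=0\quad\text{otherwise}.$$
For an integer $L\leq K$ and for $m\leq u\leq m+K-L+1$, put
$$\mathcal E_p(u)=\sum_{u\leq i<j<u+L}v_p(a_j-a_i),\qquad\mathcal E=\sum_u\sum_p\mathcal E_p(u)\log p .$$
We will choose $L$ and estimate $\mathcal E$ from both sides.

\textbf{Step 1.} We bound $\mathcal E_p(u)$ in terms of $\mu_p$. Group the pairs according to $j$ and use the first relation in Lemma \ref{l-Basic}(3). This gives $\mathcal E_p(u)\leq\sum_{j=u}^{u+L-1}(w_p(j)-w_p(u))$. Grouping them according to $i$ and using the second relation gives $\mathcal E_p(u)\leq\sum_{i=u}^{u+L-1}(w_p(u+L-1)-w_p(i))$. Equivalently,
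\begin{equation}\label{e-TwoBounds}
\mathcal E_p(u)\leq\min\left\{\sum_{0<x<L}(L-x)\mu_p(u+x),\ \sum_{0<x<L}x\,\mu_p(u+x)\right\}.
\end{equation}
Put $\tau(x)=\min\{x,L-x\}$ and let $0<x'<L$. If $x'\leq L/2$, then $x\leq\tau(x)+2|x-x'|$ for all $x$. If $x'\geq L/2$, the same bound holds for $L-x$. In either case,
\begin{equation}\label{e-Tent}
\mathcal E_p(u)\leq\sum_{0<x<L}\left(\tau(x)+2|x-x'|\right)\mu_p(u+x).
\end{equation}

\textbf{Step 2.} We choose $L$. Put $L_s=\eta^{-s}$ and $s_0=\lceil\eta^{-1}\log(8F)\rceil$. For large $N$,
$$L_{s_0}\leq\eta^{-1}(8F)^{b-1}\leq\eta M.$$
Let $p$ be slow and let $\mu_p(t)>0$. For $0\leq s\leq s_0$ put $z_s=\mu_p([t-L_s,t+L_s])$, and for $s\geq1$ put $\lambda_s(p,t)=1-z_{s-1}/z_s$. By Lemma \ref{l-Increment}(1) we have $1\leq z_0\leq\ldots\leq z_{s_0}\leq8F$. Hence
$$\sum_{s=1}^{s_0}\lambda_s(p,t)\leq\sum_{s=1}^{s_0}\log\frac{z_s}{z_{s-1}}\leq\log(8F)\leq\eta s_0.$$
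So there is $s\in\{1,\ldots,s_0\}$ such that
\begin{equation}\label{e-Scale}
\sum_{p\text{ slow}}\sum_t\lambda_s(p,t)\mu_p(t)\log p\leq\eta\sum_{p\text{ slow}}\sum_t\mu_p(t)\log p.
\end{equation}
We fix this $s$ and take $L=L_s$. Then $1/\eta\leq L\leq\eta K$.

\textbf{Step 3.} We estimate the contribution of the slow primes. Let $z(u)=\sum_{0<x<L}\mu_p(u+x)$. If $z(u)=0$, then $\mathcal E_p(u)=0$. Otherwise we average (\ref{e-Tent}) over $x'$ with the weights $\mu_p(u+x')/z(u)$ and obtain
$$\mathcal E_p(u)\leq\sum_{u<t<u+L}\mu_p(t)\left(\tau(t-u)+2d(t,u)\right),\qquad d(t,u)=\frac1{z(u)}\sum_{u<t'<u+L}|t'-t|\,\mu_p(t').$$
Fix $t$ with $\mu_p(t)>0$. It occurs for fewer than $L$ values of $u$, and the sum of $\tau(t-u)$ over them is at most $L^2/4$. We always have $d(t,u)\leq L$. For all but at most $2\eta L$ of these $u$, the interval $(u,u+L)$ contains $[t-\eta L,t+\eta L]$. In that case the latter interval carries a proportion at least $z_{s-1}/z_s$ of the mass $z(u)$, so
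$$d(t,u)\leq\eta L+\lambda_s(p,t)L.$$
It follows that $\sum_ud(t,u)\leq(3\eta+\lambda_s(p,t))L^2$. Using (\ref{e-Scale}) and Definition \ref{d-Block}(1), we conclude that the slow primes contribute to $\mathcal E$ at most
$$\left(\tfrac14+8\eta\right)L^2\left(W(m+K)-W(m)\right)\leq\left(\tfrac14+8\eta\right)(1+\eta)L^2KF.$$

\textbf{Step 4.} We estimate the contribution of the fast primes. The minimum in (\ref{e-TwoBounds}) is at most the mean of its two entries, so
$$\sum_u\mathcal E_p(u)\leq\tfrac12L^2\left(w_p(m+K)-w_p(m)\right).$$
By Lemma \ref{l-Increment}(2), Lemma \ref{l-Fast} and (\ref{e-M}), the fast primes contribute at most $15\eta L^2KF$. Together with Step 3 this gives
$$\mathcal E\leq\tfrac12L^2K\left(\tfrac12+47\eta\right)F.$$

\textbf{Step 5.} We bound $\mathcal E$ from below. It is the sum of the nonnegative numbers $\log|a_j-a_i|$ over all triples $(u,i,j)$ with $u\leq i<j<u+L$. There are at least $\frac12(1-\eta)^2L^2K$ triples, and each deleted term occurs in at most $L^2$ of them. Hence $\mathcal E\geq\frac12L^2K(1-22\eta)\log\rho$. Since $\log\rho\leq F$, the two bounds on $\mathcal E$ give $\log\rho\leq(\frac12+69\eta)F$.
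\end{proof}

\section{Geometry of simultaneous $p$-orderings}\label{s-Geometry}

We now construct a block whose separation is almost the average spacing $A/N$.

\begin{proposition}\label{p-Block}
Assume (\ref{e-Growth}) and let $N$ be large and regular. Then there is a $\rho$-separated block at scale $N$ with $\rho=A^{1-4\eta}/N$.
\end{proposition}

Fix an initial segment $T=T_{n_0}$ and let $0=y_0<y_1<\ldots<y_r$ be its nonnegative elements. By Lemma \ref{l-Basic}(1) they occur in the sequence in this order, and each is the largest term at the time it occurs. For $1\leq i\leq r$ put
$$g_i=y_i-y_{i-1},\qquad E_i=\sum_{\substack{x\in T\\ x<y_i}}\frac1{y_i-x},\qquad R_i(d)=\sum_{\substack{x\in T\\ x<y_i}}\log\left(1+\frac{d}{y_i-x}\right)\quad(d\geq0).$$
Everything we prove about these points also applies to the nonpositive elements, since $(-a_n)$ is a simultaneous $p$-ordering of $-S$.

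\subsection{Lower bounds on gaps}

\begin{lemma}\label{l-OneStep}
For $1\leq i<r$ we have $g_{i+1}E_i\geq\log2$.
\end{lemma}

\begin{proof}
Let $y_i=a_n$. The number $P_n(y_{i+1})/P_n(y_i)$ is an integer and is greater than $1$. Hence $\log2\leq R_i(g_{i+1})\leq g_{i+1}E_i$.
\end{proof}

This is the step that has no analogue in $\F_q[t]$. By itself it still allows the gaps to decrease geometrically. We exclude this using (\ref{e-Lagrange}).

\begin{lemma}\label{l-NoDrop}
Let $Z\geq10$, $H>0$ and $1\leq i\leq l\leq\min\{r,i+Z\}$. If $g_i\geq H$ and $E_i\leq Z/H$, then
$$g_l\geq H\exp\left(-15(\log Z)^2\right).$$
\end{lemma}

\begin{proof}
For $i\leq j\leq l$ we have $E_j\leq E_i+(j-i)/g_j$. Together with Lemma \ref{l-OneStep} this gives
\begin{equation}\label{e-OneStep}
E_j\leq\frac{2Z}{\min\{H,g_j\}},\qquad\text{and}\qquad g_{j+1}\geq\frac{\min\{H,g_j\}}{3Z}\quad\text{if } j<l.
\end{equation}
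For $s\geq0$ put $H_s=HZ^{-3s}$. Let $i_s$ be the largest $j\in[i,l]$ with $g_j\geq H_s$, and put $k_s=l-i_s$. The integers $k_s\leq Z$ are nonincreasing and vanish for large $s$. Moreover $y_l-y_{i_s}\leq ZH_s$. We claim that
\begin{equation}\label{e-Decay}
\sum_{s'>s}k_{s'}\leq k_{s-1}\qquad\text{for all } s\geq1.
\end{equation}

To prove the claim we may assume $k_s\geq1$. Put $j=i_s$ and let $y_l=a_n$. By (\ref{e-Lagrange}), the product of the distances from $y_j$ to the other elements of $T_n$ is at most the corresponding product for $y_l$. Taking logarithms, we get
\begin{equation}\label{e-Compare}
\sum_{j<u\leq l}\log(y_u-y_j)\leq\sum_{j\leq u<l}\log(y_l-y_u)+R_j(ZH_s).
\end{equation}
We estimate the three terms. By (\ref{e-OneStep}), the left hand side is at least $k_s\log(H_s/(3Z))$. For each $s'\geq s$, the $k_{s'}$ indices $u\in[i_{s'},l)$ satisfy $y_l-y_u\leq ZH_{s'}$. So the sum on the right is at most
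$$k_s\log(ZH_s)-3\log Z\sum_{s'>s}k_{s'}.$$
In $R_j(ZH_s)$, the points $x<y_{i_{s-1}}$ contribute at most $ZH_sE_{i_{s-1}}\leq2/Z$, by (\ref{e-OneStep}). The other $k_{s-1}-k_s$ points are at distance at least $g_j\geq H_s$ from $y_j$, so each contributes at most $\log(1+Z)$. Thus (\ref{e-Compare}) yields
$$3\log Z\sum_{s'>s}k_{s'}\leq k_s\log(3Z^2)+(k_{s-1}-k_s)\log(1+Z)+\frac2Z\leq3k_{s-1}\log Z,$$
which is (\ref{e-Decay}).

Put $\sigma_s=\sum_{s'\geq s}k_{s'}$. By (\ref{e-Decay}) we have $\sigma_2\leq Z$ and $\sigma_{s-1}\geq k_{s-1}+\sigma_{s+1}\geq2\sigma_{s+1}$. Hence $k_{2s}=0$ for some $s\leq2+\log_2Z$. This means that
$$g_l\geq H_{2s}\geq HZ^{-12-6\log_2Z}\geq H\exp\left(-15(\log Z)^2\right).$$
\end{proof}

\begin{proof}[Proof of Theorem \ref{mt-Gaps}]
Take $T=T_n$, so that $a_n=y_r$, and choose $i$ with $g_i=g$. Then $E_i\leq n/g$. Apply Lemma \ref{l-NoDrop} with $H=g$, $Z=n$ and $l=r$.
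\end{proof}

\subsection{Changes of side}
The sequence may pass between the two ends of the set. The next lemma limits where this can happen.

\begin{lemma}\label{l-Switch}
Let $1\leq i<l\leq r$. If the term of the sequence that follows $y_i$ is negative, then
$$(l-i)\log\frac{y_i}{y_l-y_i}\leq R_i(y_l-y_i).$$
\end{lemma}

\begin{proof}
Let $y_i=a_m$ and $y_l=a_n$. Cut $a_{m+1},\ldots,a_n$ into maximal runs of terms of the same sign. If $a_{u+1},\ldots,a_{u'}$ is one of these runs, then $a_u$ has the opposite sign, and Lemma \ref{l-Basic}(3) gives
$$W(u')-W(u)\geq\sum_{u<k\leq u'}\log|a_k-a_u|.$$
Here $|a_k-a_u|\geq y_i$ if $a_k$ is positive, and $|a_k-a_u|\geq y_i-a_k$ if $a_k$ is negative. Summing over the runs and adding $W(m)=\sum_{k<m}\log(y_i-a_k)$, we get
$$W(n)\geq(l-i)\log y_i+\sum_{\substack{x\in T_n\\x<y_i}}\log(y_i-x).$$
On the other hand, the definition of $W(n)$ gives
$$W(n)\leq(l-i)\log(y_l-y_i)+\sum_{\substack{x\in T_n\\x<y_i}}\log(y_l-x).$$
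The lemma follows by subtraction.
\end{proof}

\subsection{Proof of Proposition \ref{p-Block}}

\begin{proof}
Take $T=T_{\lfloor N/2\rfloor}$ and put
$$h=\lceil\eta N\rceil+1,\qquad\varphi=\frac{A^{1-3\eta}}{N},\qquad Z=\frac M\eta,\qquad\Lambda=15(\log2Z)^2.$$
Since $\log Z=O(\log F)$, we have $\Lambda=o(F)$ as $N\to\infty$. In particular $\varphi e^{-\Lambda}\geq\rho$. In Steps 1--3 we assume that $r\geq h$.

\textbf{Step 1.} We find an index $j_0\in[1,h]$ such that
\begin{equation}\label{e-Start}
y_{j_0}\geq\tfrac12A^{1-\eta}\qquad\text{and}\qquad E_{j_0}\leq\frac1{2\varphi}.
\end{equation}
This is the usual rising sun argument. Put $\psi=A^{1-\eta}/(2N)$ and let $j_0$ maximize $y_j-j\psi$ over $0\leq j\leq h$. Lemma \ref{l-Regular}(2) gives $y_h>A^{1-\eta}$. Hence $y_{j_0}\geq y_h-h\psi\geq N\psi$, which is the first inequality. By maximality, $y_{j_0}-y_k\geq(j_0-k)\psi$ for $k<j_0$. The negative elements of $T$ are at distance at least $N\psi$ from $y_{j_0}$. Therefore $E_{j_0}\leq(2+\log N)/\psi$. The second inequality follows because $\psi/\varphi=\frac12A^{2\eta}\geq\frac12N^{2\eta}$.

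\textbf{Step 2.} Call an index $j\in[j_0,r-Z]$ \textbf{thin} if $y_{j+u}-y_j\leq u\varphi$ for all $1\leq u\leq Z$. If there is a thin index, let $j_1$ be the first one and put $r'=j_1+Z$. Otherwise put $r'=r$. We show that
\begin{equation}\label{e-Separated}
g_l\geq\varphi e^{-\Lambda}\qquad\text{for } j_0<l\leq r'.
\end{equation}

No index $k\in[j_0,r'-Z)$ is thin. So from such an index we can advance by some $u\leq Z$ steps while covering a distance greater than $u\varphi$. Repeating this until we are within $Z$ steps of $l$, we get
\begin{equation}\label{e-Chain}
y_l-y_k\geq(l-k-Z)\varphi\qquad\text{for } j_0\leq k<l\leq r'.
\end{equation}

Let $j_0<l\leq r'$. There is an index $i>j_0$ with $l-Z\leq i\leq l$ and $g_i\geq\varphi$. Indeed, if $l\leq j_0+Z+1$ we take $i=j_0+1$, using (\ref{e-Start}) and Lemma \ref{l-OneStep}. Otherwise the index $l-Z-1$ is not thin, so one of the $Z$ gaps after it exceeds $\varphi$. For this $i$, the bounds $g_i\geq\varphi$, (\ref{e-Start}), (\ref{e-Chain}) and (\ref{e-M}) give
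$$E_i\leq E_{j_0}+\sum_{j_0\leq k<i}\frac{1}{\varphi\max\{1,i-k-Z\}}\leq\frac{Z+2+\log N}{\varphi}\leq\frac{2Z}{\varphi}.$$
Now Lemma \ref{l-NoDrop}, with $H=\varphi$ and with $2Z$ in place of $Z$, proves (\ref{e-Separated}).

\textbf{Step 3.} Suppose that there is a thin index, and write $j=j_1$. We show that $y_j,\ldots,y_{j+M}$ is a $\rho$-separated block. First we check that
\begin{equation}\label{e-Field}
R_i(u\varphi)\leq u\log N+2Z\Lambda\qquad\text{for } j_0\leq i\leq r' \text{ and } 0\leq u\leq Z.
\end{equation}
The points $x<y_{j_0}$ contribute at most $u\varphi E_{j_0}\leq Z$. The points $y_k$ with $\max\{j_0,i-Z\}\leq k<i$ contribute at most $Z\log(1+Ze^\Lambda)$, by (\ref{e-Separated}). The rest contribute at most $u(1+\log N)$, by (\ref{e-Chain}). Adding these bounds gives (\ref{e-Field}).

Next we show that $y_j,\ldots,y_{j+M}$ are consecutive terms of the sequence. If not, some $y_i$ with $j\leq i<j+M$ is followed by a negative term. Take $l=j+Z$. Then $l-i\geq(1-\eta)Z$ and $y_l-y_i\leq Z\varphi$. By (\ref{e-Start}),
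$$\log\frac{y_i}{y_l-y_i}\geq2\eta F+\log N-\log2Z>0.$$
Lemma \ref{l-Switch} and (\ref{e-Field}) now give
$$(1-\eta)\left(2\eta F+\log N-\log2Z\right)\leq\log N+2\Lambda.$$
Since $\log N\leq F$, this implies $(\eta-2\eta^2)F\leq2\Lambda+\log2Z=o(F)$, which is false for large $N$.

So there is $m$ such that $a_{m+u}=y_{j+u}$ for $0\leq u\leq M$. Since $j$ is thin, $y_{j+M}-y_j\leq M\varphi$. By (\ref{e-Field}),
\begin{align*}
W(m+M)-W(m)&=\sum_{k<m}\log\frac{y_{j+M}-a_k}{y_j-a_k}+\sum_{u=0}^{M-1}\log(y_{j+M}-y_{j+u})\\
&\leq M\log N+2Z\Lambda+M\log(M\varphi)\\
&=M\left((1-3\eta)F+2\Lambda/\eta+\log M\right)\leq MF.
\end{align*}
By (\ref{e-Separated}), this is a $\rho$-separated block with $K=M$ and with no term deleted.

\textbf{Step 4.} By Step 3 and symmetry, we may assume that on each side of $0$ either $T$ has fewer than $h$ elements or there is no thin index. Take $m=\lceil N/4\rceil$ and $K=\lfloor N/2\rfloor-m$, so that $K\geq M$. From $a_m,\ldots,a_{m+K}$ delete those terms which are among the first $h$ positive or the first $h$ negative terms of the sequence. This removes at most $2h\leq10\eta K$ terms. By (\ref{e-Separated}), applied on both sides, the remaining terms differ from each other by at least $\rho$. Finally, Lemma \ref{l-Regular}(1) gives
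$$W(m+K)-W(m)\leq KF+4\eta^3mF\leq(1+\eta)KF.$$
Thus $a_m,\ldots,a_{m+K}$ is a $\rho$-separated block.
\end{proof}

\section{Non-existence of intermediate growth}\label{s-Main}

\subsection{From regular scales to all scales}

\begin{proposition}\label{p-AllScales}
If (\ref{e-Growth}) holds, then $F(n)\leq(2+601\eta)\log n$ for all large $n$.
\end{proposition}

\begin{proof}
Let $N$ be large and regular. Propositions \ref{p-Energy} and \ref{p-Block} give $(1-4\eta)F-\log N\leq(\frac12+70\eta)F$. Since $\eta\leq\frac1{300}$, we get
\begin{equation}\label{e-RegularBound}
F(N)\leq\frac{2\log N}{1-148\eta}\leq(2+600\eta)\log N.
\end{equation}

Now let $N_0$ be any large integer and put $N_i=\eta^{-4i}N_0$. If $i\geq1$ and $N_i$ is not regular, then $F(N_i)>\exp(\eta^3)F(N_{i-1})$. On the other hand, (\ref{e-Growth}) gives $F(N_i)\leq N_0^{c(\eta)}\exp(\frac45\eta^3i)$. So there is a first $i\geq1$ for which $N_i$ is regular.

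As $N_0$ is large, we have $\log N_k/\log N_{k-1}<\exp(\eta^3)$ for all $k\geq1$. Hence $F(N_k)/\log N_k$ increases with $k$ for $0\leq k<i$. By (\ref{e-RegularBound}),
$$\frac{F(N_0)}{\log N_0}\leq\frac{F(N_{i-1})}{\log N_{i-1}}\leq\frac{F(N_i)}{\log N_{i-1}}\leq(2+600\eta)\exp(\eta^3)\leq2+601\eta.$$
\end{proof}

\subsection{Proof of the main theorem}

\begin{proof}[Proof of Theorem \ref{mt-Gap}]
Take $c=10^{-9}$, which is smaller than $c(\frac1{300})$. The hypothesis gives $F(n)\leq n^c+O(1)$, so (\ref{e-Growth}) holds for $\eta=\frac1{300}$. Proposition \ref{p-AllScales} shows that $F(n)=O(\log n)$. But then (\ref{e-Growth}) holds for every $\eta$. Applying the proposition again and letting $\eta\to0$, we obtain $F(n)\leq(2+o(1))\log n$. Since $|a_n|\leq A(n)$, the theorem follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mt-Sets}]
The ordering need not exhaust $S$, so we first bound its growth. Take $C=2/c$. For large $n$ the set $S$ has $64n+1$ elements in an interval of length $2\exp((64n+1)^{1/C})$. Lemma \ref{l-Factorial}(2), with $\varepsilon=\frac18$ and $N=64n$, gives $F(n)=O(n^{c/2})$. By Theorem \ref{mt-Gap} we have $|a_n|\leq n^{2+o(1)}$. The terms $a_n$ are distinct elements of $S$, so $S(x)\geq x^{1/2-o(1)}$.
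\end{proof}

\section{The density exponent}\label{s-Exponent}

To prove Theorem \ref{mt-Exponent} it remains to exclude growth exponents strictly between $1$ and $2$.

\begin{proposition}\label{p-Subquadratic}
Suppose that $F(n)=(\alpha+o(1))\log n$ with $1\leq\alpha<2$. Then $\alpha=1$.
\end{proposition}

We use the dual form of the large sieve inequality \cite{Mo}. If real numbers $\xi_j$ are at mutual distance at least $\delta$ modulo $1$, and $I$ is a set of consecutive integers, then for all complex $\beta_j$
\begin{equation}\label{e-LargeSieve}
\sum_{y\in I}\Big|\sum_j\beta_je(\xi_jy)\Big|^2\leq\left(|I|+\delta^{-1}\right)\sum_j|\beta_j|^2.
\end{equation}
As in the classical arithmetic applications of this inequality, we gain by multiplying many moduli together. Lemma \ref{l-Fast} disposes of the primes for which this does not work.

\subsection{Equidistribution modulo powers of slow primes}
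Assume the hypothesis of Proposition \ref{p-Subquadratic} and put $\varepsilon=(2-\alpha)/20$. Fix $\eta$ as in Section \ref{s-Regular}. Every large $N$ is regular. Put $Y=\lfloor N^\eta\rfloor$ and let $\nu$ be the uniform probability measure on $T_N$. For a power $q>1$ of a prime $p$ define
$$f_q(y)=\nu(y+q\Z)-\frac1p\,\nu\left(y+\tfrac qp\Z\right),\qquad\kappa(q)=\int f_q\,d\nu.$$
Writing $\widehat\nu(\xi)=\int e(-\xi y)\,d\nu(y)$, we have
\begin{equation}\label{e-Fourier}
f_q(y)=\frac1q\sum_{\substack{a\bmod q\\p\nmid a}}\widehat\nu(a/q)\,e(ay/q),\qquad\kappa(q)=\frac1q\sum_{\substack{a\bmod q\\p\nmid a}}|\widehat\nu(a/q)|^2\geq0.
\end{equation}

\begin{lemma}\label{l-Sieve}
The sum of $\kappa(q)$ over all powers $1<q\leq N^{4\varepsilon}$ of $Y$-slow primes is $O((\log N)^{-2})$.
\end{lemma}

\begin{proof}
Let $p$ be $Y$-slow. Applying Lemma \ref{l-Basic}(3) to the first term in a residue class modulo $p$, we see that the class contains at most $w_p(N)+1$ elements of $T_N$. So every class has measure at most $\omega=4F/Y$. It follows that $p\geq1/\omega\geq N^{\eta/2}$ and that $|f_q|\leq\omega$ for every power $q>1$ of $p$.

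Let $N^{\eta/2}\leq Q\leq N^{4\varepsilon}$, and let $\mathcal Q$ be the set of powers of $Y$-slow primes in $[Q,2Q)$. Its elements are pairwise coprime. It suffices to show that $X=\sum_{q\in\mathcal Q}\kappa(q)$ is less than $(\log N)^{-3}$ when $N$ is large. Suppose that it is not.

Let $k$ be the largest even integer with $(2Q)^k\leq\sqrt A$. Then $2\leq k\leq2/\eta$ and $Q^k\gg\sqrt A/Q^2$, where implied constants may depend on $\eta$. Put
$$G(y)=\sum f_{q_1}(y)\cdots f_{q_k}(y),$$
where the sum is over ordered $k$-tuples of distinct elements of $\mathcal Q$. A nonzero difference of elements of $T_N$ has $O(\log N)$ prime factors, and $\sum_{p\leq N}1/p\leq\log N$. Hence $\sum_{q\in\mathcal Q}|f_q(y)|=O(\log N)$ for $y\in T_N$. Bounding the tuples with a repeated entry, we get
$$G(y)=\Big(\sum_{q\in\mathcal Q}f_q(y)\Big)^k+O\left(\omega(\log N)^{k-1}\right)\qquad(y\in T_N).$$
Since $k$ is even, Jensen's inequality gives $\int G\,d\nu\geq\frac12X^k$ for large $N$.

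By (\ref{e-Fourier}) and the Chinese remainder theorem, $G$ is a trigonometric polynomial whose frequencies are reduced fractions with denominators $q_1\cdots q_k\leq\sqrt A$. They are at mutual distance at least $1/A$ modulo $1$. The squares of the absolute values of the coefficients of $f_q$ sum to $\kappa(q)/q$, so those of $G$ sum to at most $k!(X/Q)^k$. The Cauchy--Schwarz inequality and (\ref{e-LargeSieve}) give
$$\tfrac14NX^{2k}\leq\sum_{y\in T_N}G(y)^2\leq(2A+1)\,k!\,(X/Q)^k.$$
Therefore $N\ll\sqrt A\,Q^2(\log N)^{3k}\leq N^{1-10\varepsilon+8\varepsilon+o(1)}$, which is a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p-Subquadratic}]
Put $n=\lfloor N^{\varepsilon/2}\rfloor$. We bound $W(n)/n$ from above as $N\to\infty$. Superadditivity gives
\begin{equation}\label{e-Rate}
w_p(m)\geq(m-n)\frac{w_p(n)}{n}\qquad\text{for all } m\geq0.
\end{equation}
In particular $w_p(n)/n\leq2w_p(N)/N$. By Lemma \ref{l-Fast}, the $Y$-fast primes contribute at most $40\eta\log N$ to $W(n)/n$.

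Let $p$ be a $Y$-slow prime dividing $D_n$, so that $p\leq A(n)\leq N^\varepsilon$. Put $\gamma(q)=\int\nu(y+q\Z)\,d\nu(y)$. Then
$$2\sum_{m\leq N}w_p(m)=\sum_{\substack{x,y\in T_N\\x\neq y}}v_p(x-y)\leq(N+1)^2\sum_{1<p^k\leq A}\gamma(p^k).$$
By (\ref{e-Rate}), it follows that $w_p(n)/n\leq(1+o(1))\sum_{1<p^k\leq A}\gamma(p^k)$, uniformly in $p$.

Let $q_p$ be the largest power of $p$ not exceeding $N^{4\varepsilon}$, so that $q_p>N^{3\varepsilon}$. Let $X_p$ be the sum of $\kappa(p^k)$ over $1<p^k\leq q_p$. We have $\gamma(1)=1$ and $\gamma(p^k)=\gamma(p^{k-1})/p+\kappa(p^k)$. Hence $\gamma(p^k)\leq p^{-k}+X_p$ if $p^k\leq q_p$. For larger powers, $\gamma(p^k)\leq\gamma(q_p)\leq N^{-3\varepsilon}+X_p$. Therefore
$$\log p\sum_{1<p^k\leq A}\gamma(p^k)\leq\frac{\log p}{p-1}+F\left(N^{-3\varepsilon}+X_p\right).$$
We sum over the primes in question, of which there are at most $N^\varepsilon$. By Lemma \ref{l-Sieve} the last term contributes $o(1)$. By Mertens' estimate,
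$$\sum_{p\mid D_n}\frac{\log p}{p-1}\leq\sum_{p\leq1+n\log n}\frac{\log p}{p-1}+\frac{W(n)}{n\log n}=(1+o(1))\log n.$$

We have shown that $W(n)/n\leq(1+o(1))\log n+40\eta\log N$. Lemma \ref{l-Factorial}(1) gives $W(n)/n=(\alpha+o(1))\log n$. Hence $\alpha\leq1+80\eta/\varepsilon$, and letting $\eta\to0$ we get $\alpha=1$.
\end{proof}

\subsection{Proof of Theorem \ref{mt-Exponent}}

\begin{proof}
The powers of $2$, the squares and the nonnegative integers realize $\theta=0$, $\frac12$ and $1$ \cite{Bh2}. Conversely, suppose that $S$ has a simultaneous $p$-ordering and $S(x)=x^{\theta+o(1)}$ with $\theta>0$. From $n+1\leq S(A(n))$ we get $F(n)\geq(1/\theta-o(1))\log n$. Lemma \ref{l-Factorial}(2), applied with arbitrarily small $\varepsilon$, gives the matching upper bound. So $F(n)=(1/\theta+o(1))\log n$. Theorem \ref{mt-Gap} shows that $1/\theta\leq2$, and Proposition \ref{p-Subquadratic} then leaves only $1/\theta=1$ and $1/\theta=2$.
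\end{proof}

\end{document}
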